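# Supercritical and Subcritical Onset of Oscillations in Quasi-static Thermal Cracks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a crack that advances quasi-statically in a plate moving through a temperature field. The threshold at which the crack starts to oscillate is known from linear theory. The cubic coefficient that decides whether the oscillations saturate has so far been assumed, or inferred from simulations. Here we calculate it. First, we obtain the stress intensity factors of a wavy crack in a wide plate to third order in its slope, in elementary functions. Next, we derive the amplitude equation from Griffith's criterion and the Hodgdon–Sethna law, which contains the principle of local symmetry as a limit. For short waves the cubic coefficient is independent of the geometry and the temperature profile, so the result applies also to a finite strip. Under local symmetry this transition is supercritical, and its amplitude follows without adjustable parameters. It turns subcritical when the product of the wavenumber and the length in the propagation law exceeds 0.958. Lastly, we give an exactly solvable temperature field for which the transition is subcritical under local symmetry itself. The square-root growth of the amplitude is therefore not a general consequence of either law.

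## I. Introduction

A notched glass strip that is lowered from an oven into water develops a crack that follows the cooling front. Yuse and Sano [1] found that the crack is straight under weak driving and wavy under stronger driving. Thresholds and wavelengths have since been measured in detail [2], and the experiment has become a standard test of the laws that select a crack path.

The linear theory is well developed. Marder [3] treated the straight crack. Sasa, Sekimoto and Nakanishi [4] and Adda-Bedia and Pomeau [5] proposed criteria for the onset of oscillations. Corson, Adda-Bedia, Henry and Katzav [6] derived the dispersion relation of the finite strip and showed that the principle of local symmetry, $K_{II}=0$ [7], suffices to fix the threshold. Pham et al. [8] solved the same problem numerically.

Less is known beyond the threshold. Bouchbinder, Hentschel and Procaccia [9] adopted the propagation law of Hodgdon and Sethna [10] and obtained an amplitude equation with critical exponent $1/2$. They did not compute the cubic term of $K_{II}$, and they assumed that it saturates the instability. Bahr et al. [11] had argued from finite-element calculations for a first-order transition, whereas phase-field simulations indicate a continuous one [6,12]. According to Ref. [6], the measurements do not settle the question. To our knowledge the cubic coefficient has not been calculated analytically for any loading.

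The missing ingredient is the third order in the perturbation theory of curved cracks. Cotterell and Rice [13] gave the first order, Sumi [14] treated curved extensions to second order, and Amestoy and Leblond [15] solved the short kink at any angle. Integral-equation expansions exist for finite cracks [16]. An oscillating crack requires the third order for a path that is curved along its entire wake. It also requires the shift of the tip along the temperature field that Griffith's criterion imposes at second order, which is absent from Ref. [9].

Section II formulates the problem and solves the straight crack. Section III contains the new results:

- the stress intensity factors to third order, Eqs. (12)–(14);
- the amplitude equation, Eqs. (17)–(19);
- its universal cubic coefficient for short waves, Eqs. (24) and (25);
- a subcritical example under local symmetry, Eq. (29).

We work by perturbation theory in the amplitude and do not address the convergence of the series. The extension to the finite strip is a leading-order matched asymptotic result. All decimal numbers are values of closed-form expressions given below. Section IV summarizes the results and their limits.

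## II. The straight crack

### A. Preliminaries

The plate occupies $|y|<b$ and is in plane stress. We call the case $b=\infty$ the wide plate. The plate moves with velocity $-v$ through a temperature field $\Theta$ that depends only on the longitudinal laboratory coordinate and is unaffected by the crack.

The tip lies at $\ell$ in the laboratory and at $X=vt+\ell$ in the plate. The path is $y=H(X)$, and its slope at the tip is $\mu=H'=\tan\theta$. The laws of motion are those of Ref. [9],

$$K_I^2+K_{II}^2=K_c^2,\qquad \frac{\partial\theta}{\partial t}=-fK_{II}.\tag{1}$$

The first is Griffith's criterion, which fixes $\ell$. The second introduces the length $\xi=v/(fK_c)$, and local symmetry is the case $\xi=0$.

For a straight crack write $K_I=K(\ell)$, and let $T$ be the nonsingular stress parallel to the crack at its tip. The tip sits at a point $\ell_0$ where $K=K_c$ and $K'\equiv dK/d\ell<0$.

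It is convenient to define

$$k_1+ik_2=\frac{e^{i\theta}(K_I-iK_{II})}{\sqrt{\cos\theta}}.\tag{2}$$

Since $dX/dt=v/(1-d\ell/dX)$, Eqs. (1) become, without approximation,

$$k_1^2+k_2^2=K_c^2\sqrt{1+\mu^2},\tag{3}$$

$$\frac{\xi K_cH''}{(1+\mu^2)^{1/4}(1-d\ell/dX)}+\mu k_1-k_2=0.\tag{4}$$

### B. The formulation of the problem

We now specialize to the wide plate. Measure $x=-r$ from the tip, so that the crack is $y=h(x)=H(X+x)$ with $x<0$. Without the crack the only stress is $\sigma_{yy}=\sigma(x)=-E\alpha_T\Theta$, where $E$ is Young's modulus and $\alpha_T$ the expansion coefficient. The corresponding Airy potential obeys $\chi_0''=\sigma$.

We represent the crack by edge dislocations, using the resultant-force form of the boundary condition [17]:

$$\chi=\chi_0+\int_{-\infty}^0\mathbf c(x')\cdot\mathbf R\,\ln|\mathbf R|\,dx',\qquad \mathbf R=(x-x',\,y-h(x')),\qquad\int\mathbf c\,dx'=0 .$$

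The faces are free of traction when $\nabla\chi$ is constant along the crack. Introduce

$$m=\frac{h(x)-h(x')}{x-x'},\qquad \mathcal Lc=-\int_{-\infty}^0\ln|x-x'|\,c(x')\,dx' .$$

Up to additive constants, the boundary condition is then

$$\begin{aligned}
\mathcal Lc_1&=\chi_0'+\int\Big[\Big(\tfrac12\ln(1+m^2)-\frac{m^2}{1+m^2}\Big)c_1+\frac{m\,c_2}{1+m^2}\Big]dx',\\
\mathcal Lc_2&=\int\Big[\Big(\tfrac12\ln(1+m^2)+\frac{m^2}{1+m^2}\Big)c_2+\frac{m\,c_1}{1+m^2}\Big]dx'.
\end{aligned}\tag{5}$$

Near the tip $c_j\simeq k_j/(\pi\sqrt{2\pi r})$. These $k_j$ are the quantities in Eq. (2). The phase in that equation rotates to the frame of the tip, and the factor $\sqrt{\cos\theta}$ converts $r$ to arc length.

### C. The Wiener–Hopf solution

Let $\hat c(p)=\int_0^\infty c\,e^{-pr}dr$ and $\psi(p)=\pi\sqrt{2/p}\;\hat c(p)$. The tip coefficient is then $k=\lim_{p\to\infty}p\,\psi(p)$. On the imaginary axis $\mathcal L$ has the symbol $\pi/(\sqrt p\sqrt{-p})$, which is already factorized. Hence

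$$\mathcal Lc=e^{-ar}+\text{const}\quad\Longrightarrow\quad\psi(p)=\frac{\sqrt{2a}}{p+a}.\tag{6}$$

We call $\sigma=\sqrt{a/2}\,e^{-ar}$ the elementary load. For a straight crack it gives $\psi_0=1/(p+a)$. A superposition of elementary loads with weights $C_j$ has

$$K=\sum_jC_j,\qquad T=-\sigma(0)=-\sum_jC_j\sqrt{a_j/2},\qquad K'=\sum_jC_ja_j.\tag{7}$$

The Laplace transform of the opening is proportional to $\psi_0/\sqrt p$. Derivatives with respect to $a$ generate all Laguerre functions, so it suffices to treat the elementary load.

## III. The straight to oscillatory crack transition

### A. The stress intensity factors to third order

Let $h=\sum_jA_je^{s_jx}$. In any geometry that is symmetric about $y=0$,

$$\begin{aligned}
k_1&=K(\ell)+\sum q_2(s_i,s_j)A_iA_j+O(A^4),\\
k_2&=\sum q_1(s_j)A_j+\sum q_3(s_i,s_j,s_k)A_iA_jA_k+O(A^5),
\end{aligned}\tag{8}$$

where the $q_n$ are symmetric in their arguments and linear in the load.

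To find them for the wide plate, put $c_1=c^{(0)}+c^{(2)}$ and $c_2=c^{(1)}+c^{(3)}$ in Eq. (5). With $M_nc=\int m^nc\,dx'$,

$$\begin{aligned}
\mathcal Lc^{(1)}&=M_1c^{(0)},\\
\mathcal Lc^{(2)}&=M_1c^{(1)}-\tfrac12M_2c^{(0)},\\
\mathcal Lc^{(3)}&=M_1c^{(2)}+\tfrac32M_2c^{(1)}-M_3c^{(0)}.
\end{aligned}\tag{9}$$

The hierarchy is solvable because, for $h=e^{sx}$,

$$m=\int_0^se^{-tr-(s-t)r'}dt .$$

Every source term is thus a superposition of exponentials, and Eq. (6) applies at each step. For modes $s_1,\dots,s_n$ with sum $S$, the operator $\mathcal L^{-1}M_n$ acts as

$$\psi(p)\longmapsto\frac1\pi\int_0^{s_1}\!dt_1\cdots\!\int_0^{s_n}\!dt_n\,\frac{\sqrt{t(S-t)}\;\psi(S-t)}{p+t},\qquad t=\sum_jt_j.\tag{10}$$

We write $s_{12}=s_1+s_2$, and so on, and define

$$U_0=\sqrt a,\qquad U_j=\sqrt{a+s_j},\qquad U_{12}=\sqrt{a+s_{12}},\qquad\rho(p)=1-\frac{U_0U_1}{p+U_1^2},$$

$$\langle F\rangle_S=\frac1\pi\int_0^SF(p)\sqrt p\sqrt{S-p}\;dp.\tag{11}$$

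A ramp factor $(p-s')_+$ inside the brackets stands for $p-s'$, with the integration running from $s'$ to $S$. For the elementary load, Appendix A gives

$$q_1=\tfrac12(U_1-U_0)^2,\tag{12}$$

$$q_2=-\frac{s_1s_2}8-\frac{U_0}4\Big[U_1^3+U_2^3-U_0^3-2U_{12}^3+U_{12}^2(U_1+U_2-U_0)\Big],\tag{13}$$

$$\begin{aligned}
q_3=\mathrm{Sym}\Big\{&\big\langle(s_2+\tfrac12s_3-p)\rho\big\rangle_{s_2}-\frac12\Big\langle\frac{p\,(s_{12}+\frac12s_3-p)}{p+a}\Big\rangle_{s_{12}}\\
&+\big\langle\big[\tfrac12(5p-s_{23})-4(p-s_2)_+\big]\rho\big\rangle_{s_{23}}+\Big\langle\frac{p\,[\frac13S-p+2(p-s_{12})_+]}{p+a}\Big\rangle_S\Big\}.
\end{aligned}\tag{14}$$

Here Sym is the average over permutations of $s_1,s_2,s_3$. The formulas hold for $\mathrm{Re}\,s_j\ge0$, with straight contours and principal roots. Equation (12) is the result of Cotterell and Rice [13]. All the integrals in Eq. (14) are elementary. Appendix B evaluates them for the resonant triple $(i\omega,i\omega,-i\omega)$, and Appendix C checks the formulas against the exact solution for a kink.

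### B. The critical point

This subsection and the next apply to the strip as well as to the wide plate. Linearizing Eq. (4) with $H\propto e^{sX}$ gives

$$\Delta(s)\equiv\xi Ks^2+D(s)=0,\qquad D(s)=Ks-q_1(s).\tag{15}$$

For the strip, $D$ is the function computed in Ref. [6]. A neutral oscillation $s=i\omega$ requires

$$\mathrm{Im}\,D(i\omega)=0,\qquad\mathrm{Re}\,D(i\omega)=\xi K\omega^2.\tag{16}$$

The criterion of Refs. [5,9] selects the smallest load at which the first of these equations has a solution. It therefore bounds the oscillatory threshold from below for every $\xi$. The bound is attained only if the second equation also holds at that load, which is how $f$ was assigned in Ref. [9]. The laws of motion do not themselves determine $f$, so we keep $\xi$ as a free parameter.

### C. The amplitude equation

Suppose that $s=i\omega$ and $\bar s$ are simple roots of $\Delta$ and that the other modes are damped. In the wide plate there is also the root $s=0$. It is a lateral translation and does not enter Eq. (5). We set

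$$H=A\,e^{sX}+\text{c.c.},\qquad\ell=\ell_0+\delta_0|A|^2+(\delta_2A^2e^{2sX}+\text{c.c.}),$$

where $A$ varies slowly with $X$.

At second order Eq. (3) reads

$$K'(\ell-\ell_0)+k_1^{(2)}+\frac{(k_2^{(1)})^2}{2K}-\frac{K\mu^2}4=0 .$$

Its mean and its second harmonic give

$$\begin{aligned}
K'\delta_0&=-2q_2(s,\bar s)-\frac{|q_1(s)|^2}K+\frac{K\omega^2}2,\\
K'\delta_2&=-q_2(s,s)-\frac{q_1(s)^2}{2K}-\frac{K\omega^2}4.
\end{aligned}\tag{17}$$

Equation (4) is odd in $H$, so its first nonlinear terms are cubic. They come from the shift of $\ell$ in $D$, from $\mu k_1^{(2)}$, from $k_2^{(3)}$, and from the denominator of the first term. Their total coefficient of $|A|^2Ae^{sX}$ is

$$\begin{aligned}
N={}&\delta_0\,\partial_\ell D(s)+\delta_2\,\partial_\ell D(\bar s)+s\,[2q_2(s,\bar s)-q_2(s,s)]\\
&-3q_3(s,s,\bar s)+\xi K\omega^2\big(\tfrac14\omega^2-2s\delta_2\big).
\end{aligned}\tag{18}$$

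The slow variation of $A$ contributes $\Delta'(s)\,dA/dX$. If $\gamma$ denotes the displacement of the root $i\omega$ when the load leaves its critical value, then

$$\frac{dA}{dX}=\gamma A-g|A|^2A,\qquad g=\frac N{\Delta'(i\omega)}.\tag{19}$$

For $\mathrm{Re}\,g>0$ the transition is supercritical, and the amplitude saturates at $|A|^2=\mathrm{Re}\,\gamma/\mathrm{Re}\,g$. For $\mathrm{Re}\,g<0$ it is subcritical. The small periodic paths then exist only below the threshold, and they are unstable.

### D. The short-wave limit

Let $L$ be the shortest length on which the geometry or the smooth temperature field varies, and let $\sigma_0$ be the scale of the thermal stress. Generically $|K'|\sim\sigma_0L^{-1/2}$. Suppose that at the tip

$$K\sim\eta\,\sigma_0L^{1/2},\qquad T\sim\eta^{1/2}\sigma_0,\qquad\eta\ll1 .$$

We shall find $\omega\sim1/(\eta L)$. At distance $1/\omega$ from the tip, the first three terms of the Williams expansion, proportional to $r^{-1/2}$, $r^0$ and $r^{1/2}$, are comparable. The next term is smaller by $\eta^{1/2}$. The coefficient of the third term is a fixed multiple of $K'$, up to a relative error $O(\eta)$. The inner problem is thus a wavy crack in an infinite plate, loaded by fields of strength $K$, $T$ and $K'$.

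The edges of the strip act back on this problem in two ways.

1. The perturbation generated at the tip decays as $KAr^{-3/2}$, while the oscillating field of the wake stays within $1/\omega$ of the faces. Reflection from the edges changes $K_{II}$ by $O(KA/L)$, a relative correction of order $\eta$.
2. On average the corrugated faces act as straight faces displaced by $O(\omega A^2)$. This changes the outer stresses by $O(\sigma_0\eta\,\omega^2A^2)$. The relative changes of $T$ and $K'$ are then small compared with $\omega^2A^2$. The change of $K$, say $\delta K|A|^2$, is not small, but it cancels from Eq. (18). It adds $-s\,\delta K/2$ through $\delta_0$, $s\,\delta K$ through $q_2$, and $-s\,\delta K/2$ through $q_3$.

To leading order $g$ therefore depends only on $K$, $T$, $K'$ and $\xi$, and we may take it from the wide plate. By Eq. (7), we expand the $q_n$ for $a\ll\omega$ and replace

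$$1\to K,\qquad\sqrt a\to-\sqrt2\,T,\qquad a\to K'.\tag{20}$$

The neglected terms are of relative order $\eta^{1/2}\ln\eta$.

At first order this gives $D=Ks/2-T\sqrt{2s}-K'$, whose three terms are familiar from Refs. [6,13,14]. The conditions (16) become

$$\frac{|K'|}K=\frac\omega2+\xi\omega^2,\qquad T=\frac{K\sqrt\omega}2.\tag{21}$$

They have exactly one solution for $(\omega,T)$. At $T=0$ there is no root with $\mathrm{Re}\,s\ge0$, so this is the first short-wave instability as $T$ increases.

We now choose units with $K=\omega=1$ and write $\zeta=\xi\omega$. Then $T=\frac12$ and $K'=-\frac12-\zeta$. To leading order $\partial_\ell D=K's/2$. Equations (12), (13), (15) and (17) give

$$q_1(i)=i-\zeta,\qquad\Delta'(i)=\tfrac14[1+i(1+8\zeta)],$$

$$q_2(i,-i)=-\tfrac38,\qquad q_2(i,i)=\tfrac18(4\sqrt2-5)+\tfrac i2(1-\sqrt2-\zeta),$$

$$K'\delta_0=\tfrac14-\zeta^2,\qquad K'\delta_2=\tfrac18(7-4\sqrt2)-\tfrac12\zeta^2+\tfrac i2(\sqrt2-1+3\zeta).$$

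The cubic term is $3q_3=t_0-t_1/\sqrt2-(\frac12+\zeta)t_2$, with the constants $t_n$ of Eq. (B3). Put $\beta=\ln(1+\sqrt2)$ and $\tau=(5\sqrt2-7\beta)/2\pi=0.14347$. Substitution in Eq. (18) yields

$$N=N_0+\big(\tfrac58-i\tau\big)\zeta-\tfrac i4\zeta^2+\frac{4i\zeta\,K'\delta_2}{1+2\zeta},\tag{22}$$

where

$$\begin{aligned}
\mathrm{Re}\,N_0&=\tfrac{17}8-\sqrt2-\tfrac1\pi\big(\tfrac{16}3-\tfrac{11}{12}\sqrt2+\tfrac34\beta-4\ln2\big)=0.09791,\\
\mathrm{Im}\,N_0&=\tfrac{39}{16}-\sqrt2-\tfrac1\pi\big(-\tfrac83+\tfrac54\sqrt2-\tfrac74\beta+4\ln2\big)=0.91784.
\end{aligned}\tag{23}$$

Dividing by $\Delta'(i)$ and restoring the units, we arrive at the main result,

$$\mathrm{Re}\,g=\frac{2\omega^3P(\zeta)}{(1+2\zeta)(1+8\zeta+32\zeta^2)},\tag{24}$$

$$P(\zeta)=1.0157+9.6988\,\zeta+13.6232\,\zeta^2-6.7955\,\zeta^3-20\,\zeta^4 .$$

Under local symmetry this reduces to

$$\frac{\mathrm{Re}\,g}{\omega^3}=\frac{73}8-4\sqrt2-\frac2{3\pi}\Big[8+\sqrt2-3\ln(1+\sqrt2)\Big]=2.0315,\tag{25}$$

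and $\mathrm{Im}\,g=1.6399\,\omega^3$.

The coefficients of $P$ change sign once, so $P$ has exactly one positive root. Since $P(0.95)>0>P(0.96)$, the root lies between these values; it is $\zeta_*=0.958$. **The short-wave transition is supercritical for $\xi\omega<\zeta_*$ and subcritical for $\xi\omega>\zeta_*$.** By Eq. (21), the tricritical point lies at $v|K'|/(fK_c^2)=1.40$.

Let $\epsilon$ be the relative excess of $T$ over its critical value (21). Then $\gamma=2\omega\epsilon(1+i)/[1+i(1+8\zeta)]$. The largest angle $\theta_m=2\omega|A|$ of the periodic path obeys

$$\theta_m^2=\frac{4(1+2\zeta)(1+4\zeta)}{P(\zeta)}\,\epsilon.\tag{26}$$

For local symmetry, $\theta_m=1.98\sqrt\epsilon$ and the wavenumber is $\omega(1-1.61\epsilon)$. The exponent $1/2$ of Ref. [9] is thus derived, with its prefactor, for $\zeta<\zeta_*$. The prefactor diverges at $\zeta_*$, and beyond it there is no small saturated oscillation.

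The short-wave regime can be reached in a strip with free edges by shaping the temperature field. For $b=1$, the Fourier transforms of the stresses on the axis of the uncracked strip are [3,4]

$$\hat\sigma_{yy}=-E\alpha_T\hat\Theta\,\frac{(\sinh k-k)(\cosh k-1)}{\sinh k\cosh k+k},\qquad\frac{\hat\sigma_{xx}}{\hat\sigma_{yy}}=\frac{k\cosh k-\sinh k}{(\sinh k-k)(\cosh k-1)} .$$

Any smooth, rapidly decaying $\sigma_{yy}$ with four vanishing moments is therefore produced by some $\Theta$. Choose $\sigma_{yy}$ behind the tip so that the opening is $r^{3/2}e^{-r}$. This gives an open crack with $K=0$ and $K'<0$. The values of $\sigma_{yy}$ ahead of the tip do not affect the opening. They do affect $T$, because the ratio above has poles off the real axis, and so they can be chosen to make $T$ small. The stability of the long waves must be checked separately for each such field.

### E. An exactly solvable temperature field

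We return to the wide plate and set $\xi=0$, without assuming short waves. In terms of the laboratory coordinate $\tilde x=x+\ell$, impose

$$E\alpha_T\Theta=\sigma_*\frac{\tilde x}d\,e^{\tilde x/d}\qquad(\tilde x\le d).\tag{27}$$

The material leaves a warm zone, is cooled below the ambient temperature, and then recovers. The tip stays at $\ell<d/2$, so the field beyond $\tilde x=d$ is irrelevant.

Take $d=1$ and define $\kappa=\frac12-\ell$. The load is obtained by applying $\sqrt2\,\sigma_*e^\ell(\kappa-\partial_a)$ to the elementary load at $a=1$. Hence $K=\sqrt2\,\sigma_*e^\ell\kappa$, and Griffith's criterion reads

$$R\equiv\frac{\sigma_*\sqrt{2d}}{K_c}=\frac{e^{\kappa-1/2}}\kappa .$$

Propagation begins at $\kappa=1$, and $\kappa$ decreases as $R$ grows. The crack is open along its whole length, because $\psi_0\propto\kappa/(p+1)+1/(p+1)^2$ makes $\psi_0/\sqrt p$ the transform of a positive function.

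We measure the $q_n$ in units of $\sqrt2\,\sigma_*e^{\ell_0}$. With $u=\sqrt{1+s}$, Eq. (12) gives

$$D(s)=\frac{u-1}{2u}\big[\kappa u^2-(1-3\kappa)u+1\big].\tag{28}$$

For $1/9<\kappa<1$ the roots of the quadratic are complex, and

$$\mathrm{Re}\,s=\frac{(1-\kappa)(1-7\kappa)}{2\kappa^2}.$$

The straight crack is therefore stable down to $\kappa=1/7$, where $u=2\pm i\sqrt3$. The threshold is $R_{\rm osc}=7e^{-5/14}$, and the wavenumber is $\omega=4\sqrt3/d$.

Write $j=i\sqrt3$, so that $s=4j$, and let $V=\sqrt{1+8j}=2.72878+2.53894i$. At the threshold,

$$K=\tfrac17,\qquad K'=-\tfrac67,\qquad\Delta'(s)=\frac{9+13j}{686},\qquad\partial_\ell D(\pm s)=-(1\pm3j).$$

Equations (13) and (17) give

$$q_2(s,\bar s)=-\tfrac{11}7,\qquad q_2(s,s)=\frac{-33+66j-(13+20j)V}{14}=1.39124-0.94418i,$$

$$\delta_0=\tfrac13,\qquad\delta_2=\tfrac76q_2(s,s)-2 .$$

Appendix B gives $3q_3=21.952-32.882i$. Equation (18) then becomes

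$$N=\tfrac53-\tfrac{137}7j-\tfrac16(7+3j)\,q_2(s,s)-3q_3=-22.726-1.120i,$$

and therefore

$$g=(-268.1+585.2i)\,d^{-3}.\tag{29}$$

**This transition is subcritical, although the crack obeys local symmetry.** The growth rate is $\mathrm{Re}\,\gamma=\frac{49}{2d}(R/R_{\rm osc}-1)$. The small periodic paths lie below the threshold, at $\theta_m^2=17.5\,(1-R/R_{\rm osc})$.

The same temperature field also produces the opposite behavior. A uniform longitudinal stress $T_\infty$ adds $T_\infty h$ to the second of Eqs. (5). It leaves the straight opening unchanged and adds $-T_\infty\sqrt{2s}$ to $D$. The choice $T_\infty=-1/(2\sqrt2)$ cancels $T$ at $\kappa=0$, and then

$$D=\frac{\sqrt s}2-\frac{(u-1)^2}{2u}.$$

Apart from $s=0$, the zeros of this function satisfy $4u^2-3u+1=0$. They have $|u|=\frac12$, whereas $\mathrm{Re}\,s\ge0$ requires $|u|\ge1$. No long wave is therefore unstable. For a slightly weaker compression, the instability at small $\kappa$ is the short-wave one of Sec. III D, and it is supercritical by Eq. (25).

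## IV. Concluding remarks

We have calculated the cubic term that was left open in Ref. [9], together with the shift of the tip required by Griffith's criterion. The calculation is possible because the chord slope of an exponential path is a superposition of exponentials. One elementary Wiener–Hopf solution then serves at every order.

For short waves the result is universal. It gives the amplitude in terms of $K$, $T$ and $K'$ of the straight crack and the length $\xi$, and it locates a tricritical point. At finite wavelength the loading matters, and local symmetry admits both types of transition. The type of the transition alone therefore cannot discriminate between the two propagation laws.

We have not evaluated $g$ for the temperature profiles of the quenching experiments [1,2]. Their wavelength is comparable to the thermal length, so Eq. (26) should not be expected to describe them quantitatively. The sign of Eq. (25) does agree with the simulations of Refs. [6,12]. Equations (17)–(19) apply to those experiments as they stand, but they require $q_2$ and $q_3$ for the finite strip. Determining the fate of the crack after a subcritical onset requires terms beyond the cubic order.

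## Appendix A: Slightly curved cracks to third order

We take the $s_j$ real and positive. The final formulas are analytic for $\mathrm{Re}\,s_j>0$ and continuous up to the imaginary axis. The basic integrals are

$$\langle1\rangle_S=\frac{S^2}8,\qquad\langle p\rangle_S=\frac{S^3}{16},\qquad\Big\langle\frac1{p+t}\Big\rangle_S\equiv J_S(t)=t+\frac S2-\sqrt{t(t+S)}.$$

**First order.** Partial fractions in Eq. (10) give

$$\psi_1(p)=\frac{J_{s_1}(p)+J_{s_1}(a)}{p+s_1+a}=\rho(p)-\sqrt{p(p+s_1)}\;\psi_0(p+s_1).\tag{A1}$$

Its tip coefficient is $J_{s_1}(a)$, which is Eq. (12).

At higher orders we need the densities of $t_1+t_2$ and $t_1+t_2+t_3$. On their supports they are

$$w_{12}=p-(p-s_1)_+-(p-s_2)_+,\qquad w_{123}=\tfrac12\Big[p^2-\sum_i(p-s_i)_+^2+\sum_{i<k}(p-s_{ik})_+^2\Big],$$

and they vanish elsewhere. Each is symmetric about the midpoint of its support. The tip coefficient of the image in Eq. (10) is therefore $\langle w\psi\rangle_S$.

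**Second order.** Equation (9) gives

$$q_2=\mathrm{Sym}\big\{\langle\psi_1\rangle_{s_2}-\tfrac12\langle w_{12}\psi_0\rangle_{s_{12}}\big\}.$$

Shifting $p$ by $s_1$ in the last term of Eq. (A1), we find

$$\langle\psi_1\rangle_{s_2}=\langle\rho\rangle_{s_2}-\langle(p-s_1)_+\psi_0\rangle_{s_{12}}.$$

The ramps cancel under Sym, leaving $q_2=\mathrm{Sym}\langle\rho\rangle_{s_2}-\frac12\langle p\psi_0\rangle_{s_{12}}$. The basic integrals turn this into Eq. (13).

**Third order.** The last application of $M_1$ sends $1/(p+t)$ to the tip coefficient $J_{s_3}(t)$. Thus

$$\begin{aligned}
q_3=\mathrm{Sym}\Big\{&\tfrac32\langle w_{23}\psi_1\rangle_{s_{23}}+\langle J_{s_3}(s_2-p)\,\psi_1\rangle_{s_2}\\
&-\tfrac12\langle J_{s_3}(s_{12}-p)\,w_{12}\psi_0\rangle_{s_{12}}-\langle w_{123}\psi_0\rangle_S\Big\}.
\end{aligned}$$

Split $\psi_1$ and $J_{s_3}$ into rational and square-root parts. Each square root combines with the weight in Eq. (11) to give a polynomial times another weight of the same form. Four brackets result:

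$$\langle(s_2+\tfrac12s_3-p)\rho\rangle_{s_2},\qquad-\big\langle[(p-s_1)_++\tfrac12w_{12}](s_{12}+\tfrac12s_3-p)\psi_0\big\rangle_{s_{12}},$$

$$\big\langle[\tfrac32w_{23}-(s_2-p)_+]\rho\big\rangle_{s_{23}},\qquad\langle W\psi_0\rangle_S,$$

where

$$W=-\tfrac32(p-s_1)\,w_{23}(p-s_1)+(p-s_1)_+(s_{12}-p)_++\tfrac12(s_{12}-p)\,w_{12}(p)-w_{123}(p).$$

Symmetrizing in $1\leftrightarrow2$ turns the first square bracket into $p/2$. Symmetrizing in $2\leftrightarrow3$ turns the second into $\frac12(5p-s_{23})-4(p-s_2)_+$.

To reduce $W$, group its terms by the point at which they switch on, and relabel the indices under Sym:

- At $p=0$: $\ \frac12p(s_{12}-p)-\frac12p^2\to pS/3-p^2$.
- At $p=s_1$: $\ (-\frac32+\frac32)(p-s_1)^2+(1-1)(p-s_1)(s_{12}-p)=0$.
- At $p=s_{12}$: $\ 4(p-s_1)(p-s_{12})-2(p-s_{12})^2\to2p(p-s_{12})$.

This establishes Eq. (14).

## Appendix B: The resonant term

Let $s=i\omega$, $U_\pm=\sqrt{a\pm s}$ and $V=\sqrt{a+2s}$. The quantity $3q_3(s,s,\bar s)$ is the sum of the braces in Eq. (14) over the three positions of $\bar s$. We write it as $\Lambda+\mathcal T$. Here $\mathcal T$ collects the ramp terms, except the two with $s_{12}=0$, which are complete integrals.

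The four brackets contribute to $\Lambda$, in order,

$$\begin{aligned}
&\tfrac18s^3-\tfrac12U_0U_+\big[(a+\tfrac32s)(V-U_+)^2+(a+\tfrac12s)(U_+-U_0)^2-\tfrac12s^2\big]\\
&\qquad-\tfrac12U_0U_-\big[(a+\tfrac12s)(U_--U_0)^2-\tfrac14s^2\big],\\[2pt]
&\tfrac14s^3-\tfrac14(a+\tfrac32s)\big[s^2-a(V-U_0)^2\big],\\[2pt]
&\tfrac34s^3-\tfrac14U_0U_-\big[5s^2-(5a-3s)(U_+-U_-)^2\big],\\[2pt]
&\tfrac3{16}s^3-\tfrac18as^2+\tfrac12a(a-s)(U_+-U_0)^2 .
\end{aligned}$$

Their sum is

$$\begin{aligned}
\Lambda={}&\tfrac72a^3+\tfrac74a^2s-\tfrac18as^2+\tfrac{15}{16}s^3+\tfrac14(2a+3s)U_0V^3\\
&-\big(\tfrac{11}2a^2-as+\tfrac{15}4s^2\big)U_0U_++\big(\tfrac32a^2-\tfrac32as-\tfrac78s^2\big)U_0U_- .
\end{aligned}\tag{B1}$$

Along their straight contours the remaining ramps are

$$\begin{aligned}
\langle(p\mp s)_+F\rangle_0&=-\frac{\omega^3}\pi\int_0^1x(1-x)F(\pm sx)\,dx,\\
\langle(p-s)_+F\rangle_{2s}&=\frac{s^3}\pi\int_0^1x\sqrt{1-x^2}\,F(s+sx)\,dx,\\
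\langle(p-2s)_+F\rangle_s&=-\frac{\omega^3}\pi\int_1^2(2-x)\sqrt{x(x-1)}\,F(sx)\,dx .
\end{aligned}$$

With $z=a/s$ they give

$$\mathcal T=\frac{\omega^3}\pi\Big\{\tfrac43(1+i)-\tfrac{11}{12}\sqrt2+\tfrac34\beta+\frac2s\big[a\,e_3-2U_0(U_+e_1+iU_-e_2)\big]\Big\},\tag{B2}$$

where

$$\begin{aligned}
e_1&=\int_0^1x(1-x)\Big[\frac1{x+z}+\frac1{x+1+z}\Big]dx\\
&=2+2z-z(1+z)\ln\frac{1+z}z-(1+z)(2+z)\ln\frac{2+z}{1+z},\\
e_2&=\int_0^1\frac{x\sqrt{1-x^2}}{x+z}dx=\frac\pi4+z-\frac{\pi z^2}2-z\sqrt{1-z^2}\,\ln\frac{1+\sqrt{1-z^2}}z,\\
e_3&=\int_1^2\frac{(2-x)\sqrt{x(x-1)}}{x+z}dx\\
&=(2+z)\Big[\sqrt2-(1+2z)\beta+2\sqrt{z(1+z)}\;\mathrm{artanh}\sqrt{\frac z{2+2z}}\,\Big]-\frac{3\sqrt2-\beta}4 .
\end{aligned}$$

**Short waves.** At $z=0$ we have $e_1=2-2\ln2$, $e_2=\pi/4$ and $e_3=\pi\tau/2$. For $\omega=1$ it follows that $3q_3=t_0+t_1\sqrt a+t_2a+O(a^{3/2}\ln a)$, with

$$\begin{aligned}
t_0&=-\tfrac{15}{16}i+\tfrac1\pi\big[\tfrac43(1+i)-\tfrac{11}{12}\sqrt2+\tfrac34\beta\big],\\
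t_1&=\big(\tfrac{15}4-\tfrac32\sqrt2\big)e^{i\pi/4}-\big[\tfrac18+\tfrac8\pi(1-\ln2)\big]e^{-i\pi/4},\\
t_2&=\tfrac18-i\tau .
\end{aligned}\tag{B3}$$

**The solvable field.** Here $a=1$ and $z=-i/(4\sqrt3)$, and the closed forms take the values below.

| $n$ | $e_n$ | $de_n/dz$ |
|---|---|---|
| 1 | $0.44704+0.17761i$ | $-0.43487-0.88176i$ |
| 2 | $0.58905+0.23978i$ | $-0.71552-1.16601i$ |
| 3 | $0.22284+0.02342i$ | $-0.15846-0.03460i$ |

Applying $\frac17-\partial_a$ gives

$$\big(\tfrac17-\partial_a\big)\Lambda=\tfrac17\big[-1032-395j+(170-77j)V\big]=-32.785-88.067i,$$

$$\big(\tfrac17-\partial_a\big)\mathcal T=54.737+55.185i .$$

Their sum is the value of $3q_3$ used in Sec. III E.

## Appendix C: A check against the kinked crack

Each of the three orders in Eq. (20) can be tested on the path $h=\mu(1-r)_+$. Powers of the $s_j$ become derivatives at the tip, of Riemann–Liouville type for half-integer powers. The ramp terms become integrals of

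$$F(r)=\int_1^\infty\frac{(r'-1)\,dr'}{r'^{3/2}(r'-r)^2}=\sum_{n\ge0}\frac{(n+1)\,r^n}{(n+\frac32)(n+\frac52)} .$$

At order $a^0$, the coefficient of $\mu^3$ in $k_2$ is

$$-\frac3{16}-\frac1{2\pi^2}\,\mathrm{f.p.}\!\int_0^1(1-r^2)\,r^{-3/2}F\,dr=\frac4{3\pi^2}-\frac5{16},$$

where f.p. denotes the finite part. At order $\sqrt a$ it is

$$-\frac4{\pi^{5/2}}\int_0^1(1-r)\big(r^{-1/2}-\mathrm{artanh}\sqrt r\big)F\,dr=\frac1{\sqrt\pi}\Big(\frac{12}{\pi^2}-\frac43\Big).$$

At order $a$, a constant offset $h_0$ of the path is equivalent to a remote shear $K_{II}^\infty=-K'h_0$. The coefficient of $h_0\mu^2$ in $k_2$ is

$$\frac38+\frac2{\pi^2}\int_0^1(1-r)\,r^{-1/2}F\,dr=\frac78-\frac4{\pi^2}.$$

Combining these with Eqs. (2), (12) and (13), for a kink of length $l$, we obtain

$$\begin{aligned}
K_I&=K\big(1-\tfrac38\theta^2\big)-\tfrac32\theta K_{II}^\infty+2\sqrt{2l/\pi}\;T\theta^2,\\
K_{II}&=K\Big[\frac\theta2-\Big(\frac1{48}+\frac4{3\pi^2}\Big)\theta^3\Big]+K_{II}^\infty\Big[1-\Big(\frac38+\frac4{\pi^2}\Big)\theta^2\Big]-2\sqrt{2l/\pi}\;T\Big(\theta-\frac{6\theta^3}{\pi^2}\Big).
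\end{aligned}$$

These are the expansions of the functions $F_{pq}$ and $G_p$ that Amestoy and Leblond [15] obtained by conformal mapping.
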